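\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\pa}{\mathrm{pa}}

\title{Scheduling Evolving Jobs under Arbitrary Non-Stationarity:\\ Optimal Competitive Ratios with and without a Staffing Plan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study queues with uncertain and evolving holding costs when nothing is assumed about arrivals. Each job follows a Markov chain, the benefit of serving it depends on its state, and the benchmark is the best policy that knows all future arrivals and capacities. If future capacity is unknown, a randomly perturbed $c\mu/\theta$-rule prevents a $1-1/e$ fraction of the holding cost that the benchmark prevents, and no algorithm does better at any system size. If the staffing plan is known, this barrier disappears. With at least $N$ servers per period, the ratio $(1-\frac1{2\sqrt N})/\ln4$ is achievable, where $1/\ln 4\approx0.721$. This holds for arbitrary state-dependent benefits, and in that generality $1/\ln4$ is optimal. The proof is a prophet inequality for arbitrarily correlated arrivals, and the algorithm it yields is not efficient. We also give an explicit algorithm that solves one convex program per arrival and has limiting ratio above $0.658$. These results address the open question on non-stationarity of Gocmen, Lykouris, Sinha and Weng, and they determine the many-server competitive ratio of weighted online request-server matching.
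\end{abstract}

\section{Introduction}

The review queue of a social media platform is rarely in steady state. Content arrives in waves, and the number of reviewers changes from shift to shift. Moreover, the harm done by a waiting item is uncertain and changes while it waits. Gocmen, Lykouris, Sinha and Weng \cite{GLSW} model this last feature by letting each job follow a tree Markov chain with state-dependent holding costs. Their index algorithm, \textsc{OaRC}, takes a job's expected remaining cost and subtracts the value of the option to serve it later. In a stationary system of size $N$ it is within $\tilde O(\sqrt N)$ of optimal. They leave non-stationary arrivals and capacity as an open problem.

The difficulty is that \textsc{OaRC} values the option at one capacity price, computed from the arrival and service rates. Without stationarity there is no such price. Consider a job whose service prevents an expected cost of $1$ today. Tomorrow it is gone with probability $0.99$, and otherwise its service prevents a cost of $100$. Waiting saves $99\%$ of the capacity. But it loses everything if tomorrow's reviewers are absent, or are busy with a surge. These two risks look alike, yet a platform writes its own staffing plan and cannot foresee its arrivals. This leads to our question:
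\begin{center}
\emph{What can a scheduler guarantee under arbitrary non-stationarity,\\ and what is it worth to know future capacity?}
\end{center}

\subsection{Our methodological contributions}

\paragraph{Model.} An adversary chooses the arrivals, their Markov chains and the capacities. We maximize the expected benefit of service. For holding costs the benefit is the prevented cost, which can only decrease in expectation as a job waits. We also allow general benefits, as when a treatment becomes more valuable after a diagnosis. We obtain the following optimal competitive ratios for large systems.
\begin{center}
\begin{tabular}{lll}
\hline
Future capacity & Benefits & Optimal ratio\\ \hline
unknown & holding costs & exactly $1-1/e\approx0.632$ (Theorem~\ref{thm:unknown})\\
known & holding costs & at least $1/\ln4\approx0.721$ (Theorem~\ref{thm:known})\\
known & general & exactly $1/\ln 4$ (Theorem~\ref{thm:known})\\ \hline
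\end{tabular}
\end{center}
The first bound holds even if all arrivals are known. So in the worst case a perfect arrival forecast is worth nothing by itself, while a staffing plan has real value.

\paragraph{Algorithms.} Without a staffing plan, it suffices to multiply each job's expected remaining cost by a random factor drawn on arrival. With a plan, the optimal algorithm comes from the minimax theorem. A simpler algorithm, which reserves future capacity for part of each job and lets the rest bid later, already beats $1-1/e$ (Theorem~\ref{thm:explicit}).

\paragraph{Analysis.} Our main contribution is the constant $\ln4$. Given a prior on arrivals, the best online policy has random capacity prices. We turn them into hindsight prices by recording how expensive each period was ever expected to be. A maximal inequality shows that this raises the value of capacity by a factor of at most $\ln4$. We then reveal information continuously, so that a job's option value cannot fall without passing through every intermediate level. A second maximal inequality, run along the job's tree, loses the same factor $\ln4$ on the jobs. The matching instance makes both inequalities tight at once.

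\subsection{Related work}

\noindent\textbf{Scheduling with evolving costs.} The guarantees of the $c\mu/\theta$-rule \cite{AGS} and of \textsc{OaRC} \cite{GLSW} are for stationary systems. Chan and Bambos \cite{CB} bound the loss of greedy scheduling for a fixed batch of jobs with decaying values.

\smallskip\noindent\textbf{Online matching.} Theorem~\ref{thm:unknown} adapts known tools. Its algorithm is the perturbed greedy rule of \cite{AGKM}, analyzed as in \cite{DJK}; see \cite{GU} for its use with stochastic rewards. Its hard instance embeds that of \cite{KVV} in holding costs. With deterministic jobs and known capacity, our model is the many-server, weighted version of Riedel's online request-server matching \cite{Rie}. Windowed matching \cite{ABD} is a related model. Assigning each job to a period on arrival, as in matching with free disposal \cite{FKM}, gives $1-1/e$ for deterministic jobs. We know of no better earlier guarantee for general benefits. Theorem~\ref{thm:explicit} combines the potential of \cite{FKM} with thresholds from one-way trading \cite{EFKT}.

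\smallskip\noindent\textbf{Deadline scheduling.} Jobs with a single cost at a known deadline are a well-studied special case \cite{VCJS}. For it, Chin et al.\ \cite{CCF} obtain a ratio tending to $1-1/e$ as the number of servers grows, and show that no algorithm exceeds $4/5$.

\smallskip\noindent\textbf{Prophet inequalities.} Martingale maxima underlie the classical prophet inequalities for dependent sequences \cite{HK}. To sum over the branches of a job's tree, we use the comonotone bound for sums of dependent variables \cite{DDG}.

\section{Model}

\paragraph{Jobs and capacity.} An instance consists of integer capacities $R(1),R(2),\ldots$ and finitely many jobs. Job $j$ arrives at the start of period $r_j$ and reveals a finite tree of states with root $o_j$. A state $i$ at depth $d$ belongs to period $t(i)=r_j+d$. An unserved job in state $i$ moves to child $k$ with probability $P(i,k)>0$ and abandons with the remaining probability. Jobs move independently, and we regard their state sets as disjoint. In period $t$ the scheduler sees the current states and serves at most $R(t)$ jobs. Serving a job in state $i$ removes it and earns $W(i)\ge0$. The instance has \emph{size at least $N$} if $R(t)\ge N$ for all $t$.

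In a \emph{holding-cost instance}, $W(i)=c(i)+\sum_kP(i,k)W(k)$ for some costs $c\ge0$. Then $W$ is the expected remaining cost, and the expected total holding cost equals a constant minus the expected benefit. This is the job model of \cite{GLSW}, with chains allowed to differ between jobs. In a \emph{general instance}, $W\geq0$ is arbitrary.

\paragraph{Objectives.} Let $\OPT$ be the largest expected benefit of a policy that knows the instance but sees transitions only as they occur. An online algorithm learns of each job on its arrival. It learns $R(t)$ in period $t$, unless it has a \emph{staffing plan}, in which case it knows all capacities in advance. It is \emph{$\alpha$-competitive} if its expected benefit is at least $\alpha\,\OPT$ on every instance. We measure benefit because no ratio is possible for the residual holding cost: in Section~\ref{sec:triangle} the benchmark prevents almost all of it.

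\paragraph{Notation.} We write $\pa(i)$ for the parent of $i$, and $\pi(i)$ for the probability that an unserved job visits $i$. Sums $\sum_kP(i,k)$ run over the children of $i$.

\section{Fluid Relaxation and Our Algorithms}

\subsection{Without a staffing plan}

\textbf{Algorithm 1.} On arrival, job $j$ draws $U_j$ uniformly from $[0,1]$. Its index in state $i$ is $(1-e^{U_j-1})W(i)$. In each period, serve the $R(t)$ jobs of highest index, breaking ties by job identity.

\begin{theorem}\label{thm:unknown}
Algorithm 1 is $(1-1/e)$-competitive on holding-cost instances. For every $N$, no algorithm without a staffing plan has a larger ratio on holding-cost instances of size at least $N$, even if it knows all jobs in advance.
\end{theorem}

\subsection{The fluid relaxation}

Let $\Z_j$ be the set of nonnegative vectors on the states of job $j$ whose sum along each root-to-leaf path is at most $1$. Define
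\[
\LP=\max\Big\{\sum_i\pi(i)W(i)z_i:\ z\in\textstyle\prod_j\Z_j,\quad \sum_{i:t(i)=t}\pi(i)z_i\le R(t)\ \ \forall t\Big\}.
\]
Under any policy, let $z_i$ be the probability that the job is served in $i$, given that its unserved trajectory visits $i$. This vector is feasible, since decisions cannot depend on later transitions. Hence $\OPT\le\LP$. For prices $h=(h_t)\ge0$ let
\[
V_h(i)=\max\Big\{W(i)-h_{t(i)},\ \sum_kP(i,k)V_h(k)\Big\}\ \ge 0 .
\]
By backward induction, $V_h(o_j)=\max_{z\in\Z_j}\sum_i\pi(i)z_i(W(i)-h_{t(i)})$. Weak duality gives
\begin{equation}\label{eq:weak}
\OPT\le\LP\le\sum_tR(t)h_t+\sum_jV_h(o_j).
\end{equation}
A \emph{fractional rule} chooses $z\in\prod_j\Z_j$ so that $z_i$ depends only on the capacities and on the jobs that arrive by period $t(i)$. It is \emph{feasible} if it also meets the capacity constraints. The next lemma is proved in Appendix~\ref{app:round}.

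\begin{lemma}\label{lem:round}
On instances of size at least $N\ge1$, every fractional rule can be rounded to an online algorithm with expected benefit at least $(1-\frac1{2\sqrt N})\sum_tG_t$, where
\[
G_t=\int_0^\infty\min\Big\{R(t),\sum_{i:\,t(i)=t,\ W(i)>x}\pi(i)z_i\Big\}\,dx .
\]
For a feasible rule, $\sum_tG_t$ is the fluid value $\sum_i\pi(i)W(i)z_i$.
\end{lemma}

\subsection{With a staffing plan}

\begin{theorem}\label{thm:known}
Let $N\ge1$.
\begin{enumerate}
\item[(a)] There is an algorithm with a staffing plan that is $(1-\frac1{2\sqrt N})/\ln4$-competitive on general instances of size at least $N$.
\item[(b)] No algorithm has ratio above $1/\ln4$ on general instances, even if $R(t)=N$ for all $t$ and all jobs are deterministic.
\end{enumerate}
\end{theorem}

The ratio in (a) exceeds $1-1/e$ once $N\ge17$. For a finite family of possible instances, the algorithm solves a linear program over their arrival histories, which can be exponentially large. The following algorithm avoids this at some loss in the ratio.

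Let $\kappa\in(1.680,1.681)$ solve $1+\ln\kappa=\kappa\ln\frac\kappa{\kappa-1}$, and let $C<1.5194$ be the common value. Put
\[
g(y)=\min\{1,(\kappa-1)(e^{Cy/\kappa}-1)\},\qquad \psi(y)=\frac1\kappa\int_0^y(1-g(v))\,dv .
\]
Given \emph{reservations} $\xi_i\ge0$, define
\[
y_t(x)=\frac1{R(t)}\sum_{i:\,t(i)=t,\ W(i)>x}\pi(i)\xi_i,\quad h_t=\int_0^\infty g(y_t(x))\,dx,\quad \Psi=\sum_tR(t)\int_0^\infty\psi(y_t(x))\,dx .
\]

\noindent\textbf{Algorithm 2.}
\begin{enumerate}
\item \emph{Reserve.} When job $j$ arrives, choose its reservations in $\Z_j/C$ to maximize the concave function $\Psi$. Store $\Theta(i)=V_h(i)$ for its states, using the updated $h$. Set $\phi_{\pa(o_j)}=1/\kappa$.
\item \emph{Bid.} In period $t$, for a price $\gamma$ and each state $i$ with $t(i)=t$, let
\[
\phi_i=\max\Big\{\phi_{\pa(i)},\ \min\Big\{1,\frac{W(i)-\gamma}{\Theta(i)}\Big\}\Big\},\qquad \zeta_i=\frac1C\ln\frac{\phi_i}{\phi_{\pa(i)}},
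\]
with $\phi_i=\phi_{\pa(i)}$ if $\Theta(i)=0$. Use the least price $\gamma_t\ge0$ for which $R(t)y_t(\gamma_t)+\sum_{t(i)=t}\pi(i)\zeta_i\le R(t)$.
\item \emph{Serve.} Round $z=\xi+\zeta$ by Lemma~\ref{lem:round}.
\end{enumerate}
In effect an unreserved job bids $W(i)-\phi\,\Theta(i)$ for a random $\phi$. As in \textsc{OaRC}, this is a benefit minus an option value, but the option is now randomly discounted.

\begin{theorem}\label{thm:explicit}
Algorithm 2 is $0.658\,(1-\frac1{2\sqrt N})$-competitive on general instances of size at least $N\geq 1$.
\end{theorem}

We prove Theorem~\ref{thm:known} in Section~\ref{sec:known}, Theorem~\ref{thm:unknown} in Section~\ref{sec:unknown}, and Theorem~\ref{thm:explicit} in Appendix~\ref{app:explicit}.

\section{Analysis with a Staffing Plan}\label{sec:known}

\subsection{Proof of Theorem~\ref{thm:known}}

The proof uses three lemmas. The first is a prophet inequality that allows any correlation between arrivals.

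\begin{lemma}\label{lem:prophet}
Fix the capacities and a finitely supported distribution of arrival sequences. Some feasible fractional rule has expected fluid value at least $\E[\LP]/\ln4$.
\end{lemma}

The other two concern a continuous relaxation. A \emph{market} has periods $1,\ldots,T$ with fixed real capacities $c_t\ge0$, and a finite random history that is revealed period by period. The history determines the arrivals of divisible jobs. Each job has a mass and deterministic benefits $w_{jt}\ge0$, known on arrival.

A \emph{certificate} consists of adapted prices $\gamma_t\ge0$ and, for each job, a nonnegative supermartingale $B_j$ that starts at its arrival and satisfies $w_{jt}-\gamma_t\le B_j(t)$. Its value is
\[
Z=\E\Big[\sum_tc_t\gamma_t+\sum_j\mathrm{mass}_j\,B_j(r_j)\Big].
\]
By optional stopping, no scheduler that watches the history unfold earns more than $Z$ in expectation. A \emph{relaxed schedule} may depend on the entire history. It serves at most the mass of each job. Its load in period $t$ need only be at most $c_t$ in conditional expectation, given the history through $t$.

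\begin{lemma}\label{lem:market}
For every $\varepsilon>0$ there is a market with a certificate of value $Z>0$ and a relaxed schedule of expected benefit $Y\ge(\ln4-\varepsilon)Z$.
\end{lemma}

\begin{lemma}\label{lem:average}
If a market has a certificate of value $Z$ and a relaxed schedule of expected benefit $Y>0$, then no algorithm has ratio above $Z/Y$ on instances with deterministic jobs and $R\equiv N$.
\end{lemma}

Sections~\ref{sec:prophet} and~\ref{sec:market} prove Lemmas~\ref{lem:prophet} and~\ref{lem:market}. Lemma~\ref{lem:average} is proved in Appendix~\ref{app:average}.

\begin{proof}[Proof of Theorem~\ref{thm:known}]
Part (b) follows from Lemmas~\ref{lem:market} and~\ref{lem:average}. For (a), fix the capacities and a finite family of arrival sequences. The feasible fractional rules for this family form a polytope, and the fluid value on each sequence is linear in the rule. By Lemma~\ref{lem:prophet} and the minimax theorem, one rule has value at least $\LP/\ln4$ on every sequence in the family.

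A rule for all sequences is a point in a product of intervals $[0,1]$, one for each arrival history and state of the current period. Each sequence imposes a closed condition, and any finitely many of these conditions can be met. By compactness one rule meets them all. Now apply Lemma~\ref{lem:round} and $\OPT\le\LP$.
\end{proof}

\subsection{The prophet inequality (Lemma~\ref{lem:prophet})}\label{sec:prophet}

\paragraph{Online prices.} Let $\F_t$ be generated by the arrivals through period $t$. Maximizing the expected fluid value over feasible rules is a finite linear program, whose value we call $\mathrm{ON}$. Dualizing the capacity constraints leaves one optimal stopping problem per job. So there are $\F_t$-measurable prices $\gamma_t\ge0$ with
\begin{align}
\mathrm{ON}&=\E\Big[\sum_tR(t)\gamma_t+\sum_j\Theta(o_j)\Big],\label{eq:on}\\
\Theta(i)&=\max\Big\{W(i)-\gamma_{t(i)},\ \sum_kP(i,k)\,\E[\Theta(k)\mid\F_{t(i)}]\Big\}.\label{eq:bell}
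\end{align}
In particular $\Theta(i)\ge(W(i)-\gamma_{t(i)})^+$. We will construct hindsight prices $H$ for which each term of \eqref{eq:weak} is, in expectation, at most $\ln 4$ times the corresponding term of \eqref{eq:on}.

\paragraph{Continuous information.} Take a Brownian motion $\beta$ with augmented filtration $(\G_u)_{u\ge0}$. Generate the arrivals of period $t$, with the correct conditional law, from the earlier arrivals and $\beta_t-\beta_{t-1}$. At integer times, conditioning a function of the instance on $\G_t$ is the same as conditioning on $\F_t$. Every martingale in $(\G_u)$ has a continuous version, which we use.

\paragraph{Hindsight prices.} For $u\le t$ let $p_u(x)=\Pr(\gamma_t>x\mid\G_u)$, and define
\[
H_t=\int_0^\infty\Big(2\max_{u\le t}p_u(x)-1\Big)^+dx .
\]
Doob's maximal inequality gives $\Pr(\max_up_u(x)\ge v)\le p_0(x)/v$. Hence
\begin{equation}\label{eq:slots}
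\E H_t\le\int_0^\infty\!\!\int_{1/2}^1\frac{2p_0(x)}v\,dv\,dx=\ln4\cdot\E\gamma_t .
\end{equation}
Taking $u=t$ shows $H_t\ge\gamma_t$. Also, for all $w\ge0$ and $u\le t$,
\begin{equation}\label{eq:put}
w-H_t\le\int_0^w(2-2p_u(x))\,dx=2\,\E[(w-\gamma_t)^+\mid\G_u].
\end{equation}

\paragraph{A job's hindsight value.} Fix a job $j$, conditioning on $\G_{r_j}$. For a state $i$ and $r_j\le u\le t(i)$, define
\[
X_u(i)=\E[\Theta(i)\mid\G_u],\qquad \underline X_u(i)=\min_{r_j\le v\le u}X_v(i),\qquad y_{i,u}(s)=\min\Big\{2\underline X_u(i),\frac{2X_u(i)}{1+s}\Big\}
\]
for $s\in[0,1]$. By $H\ge\gamma$ and \eqref{eq:put},
\begin{equation}\label{eq:stop}
W(i)-H_{t(i)}\le\min\{2\underline X_{t(i)}(i),\Theta(i)\}=\min_s y_{i,t(i)}(s).
\end{equation}
Say that a random variable $A$ is \emph{dominated at time $u$} by a function $y$ if
\[
\E[(A-f)^+\mid\G_u]\le\int_0^1(y(s)-f)^+ds\qquad\text{for all }f\ge0 .
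\]

\begin{claim}\label{cl:dom}
For every state $i$, $V_H(i)$ is dominated at time $t(i)$ by $y_{i,t(i)}$.
\end{claim}

\begin{proof}
We induct from the leaves. Write $t=t(i)$.

\emph{Going back one period.} Let $k$ be a child of $i$. For $x>0$, the length of $\{s:y_{k,u}(s)>x\}$ is
\[
L_u(x)=\mathbf 1\{\underline X_u(k)>x/2\}\,\min\{1,\ 2X_u(k)/x-1\}.
\]
We claim that $\E[L_{t+1}(x)\mid\G_t]\le L_t(x)$. If $\underline X_t(k)\le x/2$, both sides vanish. Otherwise, stop $X(k)$ when it first hits $x/2$. By continuity it does not jump over this level, so $L_u(x)$ is the concave function $\min\{1,2v/x-1\}$ of the stopped martingale. Jensen's inequality proves the claim. Since $\int_0^1(y_{k,u}-f)^+ds=\int_f^\infty L_u(x)\,dx$, the induction hypothesis implies that $V_H(k)$ is dominated at time $t$ by $y_{k,t}$.

\emph{Summing over children.} By \eqref{eq:bell}, $\sum_kP(i,k)X_u(k)\le X_u(i)$ for all $u\le t$. The same inequality then holds for the running minima, so $\sum_kP(i,k)y_{k,t}\le y_{i,t}$. Let $A=\sum_kP(i,k)V_H(k)$, $D=\{A>f\}$ and $\lambda=\Pr(D\mid\G_t)$. Since $y_{k,t}$ is nonincreasing,
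\[
\E[V_H(k)\mathbf 1_D\mid\G_t]\le\lambda y_{k,t}(\lambda)+\E[(V_H(k)-y_{k,t}(\lambda))^+\mid\G_t]\le\int_0^\lambda y_{k,t}(s)\,ds .
\]
Summing gives $\E[(A-f)^+\mid\G_t]\le\int_0^\lambda(y_{i,t}-f)\,ds$. So $A$ is dominated at time $t$ by $y_{i,t}$. At a leaf $A=0$ and this is trivial.

\emph{Stopping now.} We have $V_H(i)=\max\{a,A\}$, where $a=W(i)-H_t$ is $\G_t$-measurable. The identity $(\max\{a,A\}-f)^+=(a-f)^++(A-\max\{a,f\})^+$ shows that $V_H(i)$ is dominated by $\max\{a,y_{i,t}\}$. This equals $y_{i,t}$ by \eqref{eq:stop}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prophet}]
At the root, $X_{r_j}=\underline X_{r_j}=\Theta(o_j)$. Claim~\ref{cl:dom} with $f=0$ gives
\[
\E[V_H(o_j)\mid\G_{r_j}]\le\int_0^1\frac{2\Theta(o_j)}{1+s}\,ds=\ln4\cdot\Theta(o_j).
\]
Apply \eqref{eq:weak} with $h=H$ and take expectations. The capacities are deterministic, so \eqref{eq:slots} and \eqref{eq:on} give $\E[\LP]\le\ln4\cdot\mathrm{ON}$.
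\end{proof}

\subsection{A market in which both inequalities are tight (Lemma~\ref{lem:market})}\label{sec:market}

Fix integers $n,J\ge1$, and let $q=2^{1/n}$. A \emph{level} is an integer power of $q$ that is at most $2$. The \emph{floors} are $m_r=q^{-r}$ for $r\ge0$.

\paragraph{The signal.} One signal $B$ drives the market, in rounds $r=0,\ldots,J-1$. In round $r$ it starts at $m_r$. At each step it either climbs one level or drops to $m_{r+1}$, which ends the round. The probabilities make $B$ a martingale, except that from level $2$ it always drops. Let $M_r$ be the highest level of round $r$. A closing round starts at $m_J$, follows the same rule, and drops to $0$.

\paragraph{Slots.} A \emph{slot} is a period with a level $b$ and a capacity $c_b$. It is \emph{pending} from its creation until $B$ next reaches $b$. At that moment it is \emph{released} and its period takes place. Slots still pending when $B$ drops to $0$ are \emph{blocked}. Their periods take place afterwards, each with a newly arrived \emph{blocker}: a job of mass $c_b$ with benefit $b$ in that period only.

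At the start of round $r<J$ we create a slot at each level in $(m_r,2m_r]$ that has no pending slot, from the top down. The vacant levels in this range are those at most $M_{r-1}$ (all of them if $r=0$). So a new slot lies below all pending ones, and slots are released in last-in-first-out order.

We can therefore fix a slot's period at its creation. Give it a rational time after the present and before the times of all pending slots. Time the signal so that it reaches each level just before the slot at that level. Use distinct times for slots created at distinct histories. Only finitely many times occur. They are the periods of the market, and their capacities do not depend on the history. Times that belong to no slot have capacity zero.

\paragraph{Capacities.} For levels $b\le x$ let
\[
Q(x\mid b)=\frac{b-b/(2q)}{x-b/(2q)},\qquad T_b(x)=\frac b2\sum_{\text{pending }x'\ge x}c_{x'}\,Q(x'\mid b).
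\]
Here $Q(x\mid b)$ is the probability that a round with floor $b/2$ reaches $x$, given that it reaches $b$. We define the capacity of a new slot at level $b$ by the equation $T_b(b)=1$. The equation remains true while the slot is pending, because the pending slots above it do not change.

\begin{claim}\label{cl:cap}
Always $T_b(x)\le(b/x)^2\le Q(x\mid b)$, and $(1-q^{-2})\frac2b\le c_b\le\frac2b$.
\end{claim}

\begin{proof}
Induct on the order of creation, so that the existing capacities are nonnegative. For $b\le x\le x'$, the definition of $Q$ gives $bQ(x'\mid b)\le(b/x)^2xQ(x'\mid x)$. If no slot at or above $x$ is pending, then $T_b(x)=0$. Otherwise let $x'$ be the lowest such level. Then
\[
T_b(x)=T_b(x')\le(b/x')^2T_{x'}(x')\le(b/x)^2 .
\]
The bounds on $c_b$ follow from $1=\frac b2c_b+T_b(qb)$, where $T_b(qb)=0$ if $b=2$. Finally, with $v=x/b\ge1$ and $\eta=1/(2q)<1/2$, the inequality $v^{-2}\le(1-\eta)/(v-\eta)$ is equivalent to $(v-1)((1-\eta)v-\eta)\ge0$.
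\end{proof}

\paragraph{Jobs.} A job's \emph{record} is the largest value of $B$ since its arrival. It is \emph{active} in round $r$ if its record at the start of that round is below $2m_r$. At the start of each round $r<J$, after creating slots, we add a job whose mass brings the total active mass to exactly $1/m_r$. This new mass is at least $1/m_r-1/m_{r-1}$ for $r\geq1$. The job has benefit $b$ in each currently pending slot of level $b$, and benefit zero in all other periods.

\paragraph{The certificate.} Price each blocked slot at its level and all other periods at zero. Take $B_j=0$ for blockers and $B_j=B$ for the other jobs. This is a certificate, because $B=b$ when a slot of level $b$ is released. A slot created at floor $m$ is blocked with probability $1-m/b$. Writing $a$ for the floor at which a job arrives,
\begin{equation}\label{eq:Z}
Z=\E\Big[\sum_{\text{non-blockers}}\mathrm{mass}\cdot a+\sum_{\text{slots}}c_b(b-m)\Big]\ \ge\ J(1-1/q).
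\end{equation}

\paragraph{The relaxed schedule.} Serve every blocker. Any other job that is active in round $r<J$ but not in round $r+1$ leaves in one of two ways.

\emph{High exit: $M_r\ge b$, where $b=2m_r$.} Put $u(x)=m_rc_xQ(x\mid b)$ for the pending levels $x\ge b$. This is a probability distribution, since $T_b(b)=1$. Its tails are $T_b(x)\le Q(x\mid b)$ by Claim~\ref{cl:cap}. So, given the past and $M_r\ge b$, we can couple a level with law $u$ to be at most $M_r$. Split every active job among the released slots according to the conditional law of this level given $M_r$.

Each of these slots was already pending when the job arrived. Indeed, its level $x$ exceeds $a$. If $x>2a$, no such slot has been created since. If $x\le2a$, one was pending on arrival, and the job's record has stayed below $b\le x$. Given that slot $x$ is released in this round, its expected load is
\[
\frac1{m_r}\cdot\frac{u(x)}{Q(x\mid b)}=c_x .
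\]

\emph{Low exit: the record after round $r$ is exactly $x=2m_{r+1}$.} If $x>a$, assign the job to the slot released when it first saw level $x$. This slot was pending on its arrival, since $x\le2a$. If $x=a$, leave the job unserved.

A slot of level $x$ receives low exits only if it is released in a round $s$ with $x<2m_s$, and then it receives no high exits. The mass it can receive is at most $1/m_s\le2/(qx)$. It receives this mass only if $B$ falls to $x/2$ before reaching $qx$. So its conditional expected load is at most
\[
\frac2{qx}\cdot\frac{q-1}{q-1/2}\le\frac2x(1-q^{-2})\le c_x,
\]
where the first inequality is equivalent to $(q+1)(q-\frac12)\ge q$. Hence the schedule is a relaxed schedule.

\paragraph{Its benefit.} Split the benefit of serving a job at level $x$, released in round $r$, as $F+H$, where $F=\min\{x,2m_r\}$ and $H=(x-2m_r)^+$. Credit $F$ to the job and $H$ to the slot. If $H>0$, the slot's conditional expected load is exactly its capacity. Credit the whole benefit of a blocker to its slot.

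To compute expectations, first imagine that ordinary rounds continue forever. Let $F^*$ be a job's credit in that process, and let $H^*=(b-2\underline m)^+$ for a slot whose release round has floor $\underline m$. Set $\underline m=0$ if it is never released.

For a level $x\in(a,2a]$, a job has $F^*\ge x$ whenever $B$ reaches $x$ before the floor $x/(2q)$. Indeed, the job is still active in that round, and either kind of exit then credits it at least $x$. This event has probability $\frac{a-x/(2q)}{x-x/(2q)}\ge\frac{2a}x-1$. Rounding real $x$ up to a level above $a$,
\[
\E F^*\ge a\Big(\frac2q-1\Big)+\int_a^{2a}\Big(\frac{2a}{qx}-1\Big)dx=\alpha_q\,a,\qquad\alpha_q:=\frac{2+\ln4}q-2 .
\]
Now consider a slot created at floor $m\ge b/2$. For real $y\in(0,b/2)$, the largest floor $y'\le y$ satisfies $y'>y/q$. Therefore
\[
\Pr(\underline m\le y)=\frac{b-m}{b-y'}\ge\frac{b-m}{b-y/q}\ge\frac{b-m}{q(b-y)},
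\]
and
\[
\E H^*=2\int_0^{b/2}\Pr(\underline m\le y)\,dy\ge\frac{\ln4}q(b-m)\ge\alpha_q(b-m).
\]

It remains to account for stopping after $J$ rounds. The jobs still active have mass at most $1/m_J$ and $F^*\le2m_J$, so we lose at most $2$ on them. A slot still pending earns $b-m_J$ per unit of capacity in expectation from its blocker, while $H^*\le b$. We lose at most $m_J\sum_{b>m_J}2/b\le2/(q-1)$ on these slots. By \eqref{eq:Z},
\[
Y\ge\alpha_qZ-2-\frac2{q-1}.
\]
Choose $n$ so that $\alpha_q>\ln4-\varepsilon$, and then let $J\to\infty$. This proves Lemma~\ref{lem:market}.\qed

\section{Analysis without a Staffing Plan}\label{sec:unknown}

\subsection{The guarantee of Algorithm 1 (Theorem~\ref{thm:unknown})}

Sample every job's unserved trajectory in advance. Let $W_j(t)$ be its benefit in period $t$, with $W_j(t)=0$ after abandonment. In a holding-cost instance this is a nonnegative supermartingale. Let $\sigma_j$ and $\tau_j$ be the service times under Algorithm 1 and the benchmark, with $W_j(\infty)=0$. The times $\tau_j$ are independent of the labels $U$.

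For a period with $R(t)>0$, let $\beta_t$ be the $R(t)$-th highest index among waiting jobs, or $0$ if fewer jobs wait. Let $\beta_t^{-j}$ be the same quantity in the run without job $j$. The queue with $j$ always contains the queue without $j$, by induction: a common job that is served from the larger queue is also served from the smaller one. Hence $\beta_t\ge\beta_t^{-j}$. Until $j$ is served, the two runs agree on all other jobs. So if $j$'s index exceeds $\beta_t^{-j}$ in period $t$, then $\sigma_j\le t$.

Split the benefit of each served job into its index and the remainder $e^{U_j-1}W_j(\sigma_j)$. The indices sum to at least $\sum_tR(t)\beta_t\ge\sum_{j:\tau_j<\infty}\beta^{-j}_{\tau_j}$. By optional sampling,
\[
\E\big[e^{U_j-1}W_j(\sigma_j)\big]\ge\E\big[e^{U_j-1}W_j(\tau_j)\mathbf 1\{\sigma_j\le\tau_j\}\big].
\]
Condition on everything except $U_j$. If $\tau_j<\infty$, this fixes $w=W_j(\tau_j)$ and $b=\beta^{-j}_{\tau_j}$, and the contribution of job $j$ is at least
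\[
b+w\int_0^1e^{u-1}\,\mathbf 1\{(1-e^{u-1})w>b\}\,du=b+\big((1-1/e)w-b\big)^+\ge(1-1/e)w .
\]
Summing over $j$ proves the guarantee.\qed

\subsection{The matching bound (Theorem~\ref{thm:unknown})}\label{sec:triangle}

Fix integers $n$ and $1/\varepsilon$. List the nonempty subsets of $\{1,\ldots,n\}$ as $S_2,\ldots,S_T$ in order of nonincreasing size. In period $1$, $M$ jobs of each of $n$ classes arrive, where $M$ is a large multiple of $\varepsilon^{-2T}$. An unserved job of class $k$ survives to period $t\ge2$ with probability
\[
s_k(t)=\varepsilon^{2t}\ \text{ if }k\in S_t,\qquad s_k(t)=\varepsilon^{2t-1}\ \text{ otherwise}.
\]
These probabilities decrease in $t$. The job's only cost is $1/s_k(T)$, in period $T$. So its expected total cost is $1$, and its benefit in period $t$ is $1/s_k(t)$ if it is still present.

Draw a uniformly random ordering $k_1,\ldots,k_n$ of the classes, and let $D_l=\{k_l,\ldots,k_n\}$. Set $R(t)=M\varepsilon^{2t}$ in the $n$ periods whose set $S_t$ is some $D_l$, and $R(t)=N$ otherwise. The benchmark can serve class $k_l$ in the period of $D_l$. By the law of large numbers it earns $(1-o(1))nM$ as $M\to\infty$.

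For an online algorithm, the periods of capacity $N$ contribute $o(M)$. In the period of $D_l$, the classes in $D_l$ contribute at most $M$ in total and the others at most $\varepsilon M$. At that time the order within $D_l$ is still uniformly random. So for each $l'\ge l$, class $k_{l'}$ contributes at most $M/(n-l+1)$ in expectation. No class contributes more than $M$ in expectation over all periods. The expected benefit is therefore at most
\[
M\sum_{l'=1}^n\min\Big\{1,\sum_{l\le l'}\frac1{n-l+1}\Big\}+\varepsilon nM+o(M).
\]
Divide by $nM$ and let $M\to\infty$, $\varepsilon\to0$ and $n\to\infty$. The bound tends to $\int_0^1\min\{1,\ln\frac1{1-x}\}\,dx=1-1/e$.\qed

\section{Conclusion}

Under arbitrary non-stationarity, the best ratio for evolving holding costs is $1-1/e$, and a staffing plan raises it to at least $1/\ln4$ in large systems. For general benefits the latter constant is exact.

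Three questions remain. First, our hard market uses benefits that rise while a job waits. For holding costs with a staffing plan we know only that the optimal ratio lies between $1/\ln4$ and the $4/5$ of \cite{CCF}. Second, we do not know whether $1/\ln4$ can be reached efficiently. Third, we do not know how much a staffing plan helps with a single server.

\appendix
\section{Additional Proofs}

\subsection{Proof of Lemma~\ref{lem:round}}\label{app:round}

Each job draws an independent uniform number. It \emph{requests} service in the first state at which the sum of $z$ along its path exceeds that number. So it requests in state $i$ with probability $\pi(i)z_i$, independently of other jobs. In period $t$, serve the $R=R(t)$ requests of largest benefit and drop the others.

Let $Y_x$ count the period's requests with benefit above $x$. The period earns $\int_0^\infty\min\{R,Y_x\}\,dx$. It therefore suffices to show that a sum $Y$ of independent Bernoulli variables with mean $\mu$ satisfies $\E\min\{R,Y\}\ge(1-\frac1{2\sqrt R})\min\{R,\mu\}$. By thinning we may assume that $d=R-\mu\ge0$. Since $\mathrm{Var}\,Y\le\mu$,
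\[
\E(Y-R)^+=\tfrac12(\E|Y-R|-d)\le\tfrac12\big(\sqrt{\mu+d^2}-d\big)=\frac{\mu}{2(\sqrt{\mu+d^2}+d)} .
\]
As $\mu+d\ge1$, we have $2(\sqrt{\mu+d^2}+d)\ge1$. Hence
\[
\big(\sqrt{\mu+d^2}+d\big)^2=\mu+2d\big(\sqrt{\mu+d^2}+d\big)\ge\mu+d=R,
\]
and $\E(Y-R)^+\le\mu/(2\sqrt R)$.\qed

\subsection{Proof of Lemma~\ref{lem:average}}\label{app:average}

Take a $K$-ary tree of depth $T$. Label each node at depth $t$ with a history of the market through period $t$. The labels of a node's children are conditionally independent extensions of its own label. Each leaf thus carries a complete history.

Fix a large $\Lambda$. Each leaf receives its own copy of the jobs of its history, with masses multiplied by $\Lambda K^{-T}$. Each node at depth $t$ receives a \emph{pool} of capacity $\Lambda c_tK^{-t}$. A job has benefit $w_{jt}$ in the depth-$t$ pool on the path to its leaf, and zero in the other pools. Pools take place in order of depth, and jobs with $r_j=t$ arrive just before the pools of depth $t$.

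Let the scheduler see all labels at depth $t$ at that time. In this filtration each leaf's history evolves as in the market. So the certificate applies to each pool and each leaf, and the online benefit is at most $\Lambda Z$ in expectation.

Now run the relaxed schedule in every leaf, for an expected benefit of $\Lambda Y$. At depth $T$ no pool overflows. At depth $t<T$, given a node's label, its load is $\Lambda K^{-t}$ times an average of $K$ independent bounded variables with mean at most $c_t$. The expected overflow, summed over all pools, is thus $O(\Lambda K^{-1/2})$. Removing it leaves a feasible schedule with expected benefit $\Lambda(Y-O(K^{-1/2}))$.

Finally, round each mass down to a whole number of unit jobs. Replace each pool by a run of periods with $N$ servers, rounding its capacity down to a multiple of $N$. This costs an amount bounded independently of $\Lambda$. The hindsight problem is a bipartite matching problem, so it has an integral optimum. Hence $\E[\OPT]\ge\Lambda(Y-O(K^{-1/2}))-O_K(1)$. Let $\Lambda\to\infty$ and then $K\to\infty$.\qed

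\subsection{Proof of Theorem~\ref{thm:explicit}}\label{app:explicit}

Along any path, $\xi$ sums to at most $1/C$ and $\zeta$ telescopes to at most $(\ln\kappa)/C$. So $z$ is a fractional rule. The price $\gamma_t$ exists because the demand in Step 2 is nonincreasing, right-continuous and eventually zero. The choice of $C$ gives $g(1)=1$. Differentiating shows $\psi(y)=y-g(y)/C$ on $[0,1]$, and so $\psi\le1-1/C$.

\paragraph{Reservations.} We have
\[
\frac{\partial\Psi}{\partial\xi_i}=\frac{\pi(i)}\kappa\int_0^{W(i)}\big(1-g(y_{t(i)}(x))\big)\,dx\ge\frac{\pi(i)}\kappa\big(W(i)-h_{t(i)}\big).
\]
By concavity, job $j$ raises $\Psi$ by at least $\nabla\Psi\cdot\xi$, where $\xi$ is its reservation vector and the gradient is taken after reserving. By optimality, $\xi$ maximizes this linear form over $\Z_j/C$. So the final potential satisfies
\begin{equation}\label{eq:res}
\Psi\ge\frac1{\kappa C}\sum_j\Theta(o_j).
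\end{equation}

\paragraph{One period.} Let $H_t=\gamma_t+\int_{\gamma_t}^\infty g(y_t(x))\,dx$. Then $H_t\ge\gamma_t$, and $H_t$ is at least every earlier value of $h_t$. Every state with $\zeta_i>0$ has $W(i)-\gamma_t\ge\phi_i\Theta(i)>0$. By minimality of $\gamma_t$ and continuity of $\zeta$ in $\gamma$, the integrand of $G_t$ equals $R(t)$ for $x<\gamma_t$. For $x\ge\gamma_t$ the capacity does not bind, and $y_t(x)\le1$. Therefore
\begin{align}
G_t&=R(t)\gamma_t+R(t)\int_{\gamma_t}^\infty y_t(x)\,dx+\sum_{t(i)=t}\pi(i)\zeta_i(W(i)-\gamma_t)\notag\\
&\ge R(t)\int_0^\infty\psi(y_t(x))\,dx+\frac{R(t)H_t}C+\frac1C\sum_{t(i)=t}\pi(i)(\phi_i-\phi_{\pa(i)})\Theta(i).\label{eq:period}
\end{align}
The last term uses $\phi\ln(\phi/\phi')\ge\phi-\phi'$.

\paragraph{One job.} Every state satisfies $W(i)-H_{t(i)}\le\phi_i\Theta(i)$. If $\phi_i=1$ or $\Theta(i)=0$, this follows from the definition of $\Theta$, since $H$ dominates the prices used to compute it. Otherwise it follows from the definition of $\phi_i$ and $H\ge\gamma$. Using $\sum_kP(i,k)\Theta(k)\le\Theta(i)$, induction from the leaves gives
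\[
V_H(i)\le\phi_i\Theta(i)+\sum_{i'\text{ strictly below }i}\frac{\pi(i')}{\pi(i)}(\phi_{i'}-\phi_{\pa(i')})\Theta(i').
\]
At the root this reads $V_H(o_j)\le\Theta(o_j)/\kappa+\sum_i\pi(i)(\phi_i-\phi_{\pa(i)})\Theta(i)$, with the sum over all states of $j$. Sum \eqref{eq:period} over $t$ and use \eqref{eq:res} and \eqref{eq:weak}:
\[
\sum_tG_t\ge\frac1C\Big(\sum_tR(t)H_t+\sum_jV_H(o_j)\Big)\ge\frac{\OPT}C .
\]
Since $1/C>0.658$, Lemma~\ref{lem:round} completes the proof.\qed

\end{document}
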